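\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}

\begin{document}

\title{SEPARABILITY OF SUPERSYMMETRIC PARTNERS AND SEMI-UNITARY
TRANSFORMATIONS (SUT) FOR THE HARMONIC OSCILLATOR IN $T^{4}$-SPACE
AND IN ANY DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Allowing supercharges of arbitrary finite order, it is shown that every
smooth real scalar partner of the isotropic harmonic oscillator in $d$
variables is, after a rotation, a sum of one-dimensional Darboux--Crum
partners. No assumption is made on analyticity, on growth or on the
leading coefficients of the supercharge. Consequently, for $d\geq2$, and in
particular for the three time coordinates of $T^{4}$-space, a Semi-Unitary
Transformation (SUT) that loses one state must lose infinitely many.
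\end{abstract}

The familiar solvable problems of one-dimensional quantum mechanics can be
understood through their supersymmetric partners, as Gendenshtein's shape
invariance made clear \cite{Gen}. For the oscillator in one time coordinate
of $T^{4}$-space, Bisht and Negi \cite{BN} normalized the first-order
supercharge to a Semi-Unitary Transformation (SUT). Under it the partner
loses the ground state and keeps a complete orthonormal set of
eigenfunctions. The operator theory behind this goes back to Deift
\cite{Deift}. In one variable, supercharges of higher order remove or add
finitely many levels \cite{Crum}, and the rational partners are classified
\cite{Obl,GGM}. In several variables, first-order supercharges lead to
matrix Hamiltonians \cite{ABI} or to separable ones \cite{KTV}.
Second-order supercharges with constant leading coefficients give only
separable partners of the two-dimensional oscillator \cite{INNN}; for three
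dimensions see \cite{CIN}. Non-separable partners do exist if singularities
are allowed \cite{CO,BC}, and a meromorphic partner of the Laplacian is known
to have its poles on hyperplanes \cite{BV,CFV}. The closest rigidity theorem
is that of Feldman, Kn\"orrer and Trubowitz \cite{FKT}, who excluded
non-trivial two-dimensional analogues of the smooth periodic Lam\'e
potential. To our knowledge the smooth partners of the oscillator in
several variables have not been determined. We determine them here, in
every dimension and for supercharges of every order, and we show that the
loss of the ground state alone can occur only in one dimension.

The space $T^{4}$ of \cite{BN} has three time coordinates and one radial
space coordinate. We keep all the time coordinates and, since nothing below
depends on their interpretation, take $t\in\mathbb{R}^{d}$. Thus $d=3$ is
$T^{4}$-space and $d=1$ is the case of \cite{BN}. Let
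\begin{equation}
H_{-}=-\Delta+\Omega^{2}\,t\cdot t,\qquad H_{+}=-\Delta+V(t),\qquad\Omega\geq0,
\end{equation}
with $V$ real and $C^{\infty}$ on $\mathbb{R}^{d}$. The dot is always the
bilinear product. We call $H_{+}$ a \emph{partner} of $H_{-}$ if
\begin{equation}
H_{+}B=BH_{-},\qquad B=\sum_{|\beta|\leq m}a_{\beta}(t)\partial^{\beta}\neq0,\label{int}
\end{equation}
for some \emph{supercharge} $B$ of order $m$ with smooth complex
coefficients. Put $h_{-}=-d^{2}/ds^{2}+\Omega^{2}s^{2}$. We shall prove two
statements.

\medskip
\noindent(A) \emph{$H_{+}$ is a partner of $H_{-}$ if and only if, after a
rotation,}
\begin{equation}
V(t)=\Omega^{2}\,t\cdot t-2\sum_{j=1}^{d}\frac{d^{2}}{dt_{j}^{2}}\log|W_{j}(t_{j})|,\label{main}
\end{equation}
\emph{where each $W_{j}$ has no real zero and is the Wronskian of a basis of
a finite-dimensional $h_{-}$-invariant space of real functions. The empty
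Wronskian is $1$.}

\medskip
\noindent(B) \emph{For $\Omega>0$ every partner is essentially self-adjoint
on $C_{0}^{\infty}$ and has a complete orthonormal set of eigenfunctions.
Suppose that its spectrum, counted with multiplicity, arises from that of
$H_{-}$ by removing and adding finitely many states. If $d\geq3$, the two
spectra coincide. If $d=2$, either they coincide or more states are added
than removed.}
\medskip

To prove (A) we show that $V$ is analytic, that it continues meromorphically
to $\mathbb{C}^{d}$, and that its poles lie on parallel or orthogonal
hyperplanes. A growth estimate then separates the variables.

Let us write $q=V-\Omega^{2}t\cdot t$, $D=\xi\cdot\partial_{t}$ and
$b(t,\xi)=\sum a_{\beta}\xi^{\beta}$. Applying (\ref{int}) to
$e^{\xi\cdot t}$ gives
\begin{equation}
(2D+\Delta_{t}+2\Omega^{2}t\cdot\partial_{\xi}+\Omega^{2}\Delta_{\xi})\,b=qb.\label{sym}
\end{equation}
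For the parts $b_{j}$ of degree $j$ in $\xi$ this reads
\begin{equation}
2Db_{j-1}=(q-\Delta_{t})b_{j}-2\Omega^{2}t\cdot\partial_{\xi}b_{j+1}-\Omega^{2}\Delta_{\xi}b_{j+2}.\label{rec}
\end{equation}
In particular the principal symbol $\sigma=b_{m}$ satisfies
\begin{equation}
D\sigma=0,\qquad q\sigma=2Db_{m-1}+\Delta_{t}\sigma.\label{top}
\end{equation}
For any $g(t,\xi)$ that is polynomial in $\xi$ we have
\begin{equation}
g(t,t-y)=g(y,t-y)+\int_{0}^{1}(Dg)\big(y+s(t-y),\,t-y\big)\,ds.\label{line}
\end{equation}
The left side is a polynomial in $y$, so Lagrange interpolation at finitely
many fixed points $y$ recovers $g$. Hence $g$ is a polynomial, or is analytic
on $\mathbb{R}^{d}$, whenever $Dg$ is. Also, the solutions of $Dg=0$ of
bounded degree in $\xi$ form a finite-dimensional space. Descending in $j$
in (\ref{rec}), we obtain three facts:
\begin{itemize}
\item[(i)] $\sigma$ is a polynomial, and the solutions of (\ref{int}) of
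bounded order span a finite-dimensional space;
\item[(ii)] a differential operator $X$ with $[H_{-},X]=\gamma X$,
$\gamma\in\mathbb{C}$, has polynomial coefficients;
\item[(iii)] if $q$ is analytic on $\mathbb{R}^{d}$, so is $b$.
\end{itemize}
Let $B^{+}$ and $B^{\top}$ be the formal adjoint and transpose. Both
$B^{+}B$ and
\begin{equation}
K=B^{\top}B\label{K}
\end{equation}
commute with $H_{-}$, so by (ii) they have polynomial coefficients. The
principal symbol of $K$ is $(-1)^{m}\sigma^{2}$.

For $d=1$, (A) is the classical Darboux--Crum construction. We may take $B$
real and, by (\ref{top}), monic. Its kernel is $h_{-}$-invariant and has a
Wronskian $W$ without zeros, and $q=2a_{m-1}'=-2(\log|W|)''$. Conversely,
let $B$ be the monic operator whose kernel is such a space. Then $Bh_{-}$
annihilates this kernel, so $Bh_{-}=h_{+}B$, and comparison of coefficients
gives $h_{+}=h_{-}-2(\log|W|)''$. Products of these operators show that
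(\ref{main}) is a partner for every $d$. It remains to prove necessity for
$d\geq2$. We assume $m\geq1$, since $m=0$ gives $q=0$. The algebraic set
\begin{equation}
Z=\{t\in\mathbb{C}^{d}:\ \sigma(t,\xi)=0\ \text{for all }\xi\}
\end{equation}
has codimension at least two. Indeed $\sigma(t+s\xi,\xi)=\sigma(t,\xi)$, so
a hypersurface in $Z$ would force $\sigma=0$.

\emph{We first show that $V$ and $B$ are real analytic.} Near a real point
outside $Z$, fix $\xi$ with $\sigma\neq0$ and eliminate $q$ by (\ref{top}).
The equations (\ref{rec}) with $j<m$ become
$\Delta a_{\beta}=F_{\beta}(t,a,\nabla a)$, $|\beta|<m$, with $F_{\beta}$
analytic. Smooth solutions of analytic elliptic systems are analytic
\cite{Morrey}, so $b$ and $q$ are analytic outside $Z$. Now put
$J(t,y)=\int_{0}^{1}q(y+s(t-y))\,ds$. By (\ref{top}) and (\ref{line}),
\begin{equation}
\sigma(t,t-y)\,J(t,y)=2b_{m-1}(t,t-y)-2b_{m-1}(y,t-y)+\text{polynomial}.
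\end{equation}
A smooth quotient of analytic functions is analytic, because divisibility of
convergent series can be tested in formal power series. Thus $J$ is analytic
whenever $t,y\notin Z$, even if the segment between them meets $Z$.

Given a real point of $Z$, take orthogonal coordinates
$(u,u')\in\mathbb{R}^{2}\times\mathbb{R}^{d-2}$ centred there such that the
plane $u'=0$ meets $Z$ in a finite set. Choose a circle $|u|=r$ in this plane
that misses $Z$. Let $R(\theta,p,u')$ be the integral of $q(\cdot,u')$ over
the chord $u\cdot n_{\theta}=p$, where $n_{\theta}=(\cos\theta,\sin\theta)$.
It equals $2\sqrt{r^{2}-p^{2}}$ times the value of $J$ at the ends of the
chord. It is therefore holomorphic in small $u'$, uniformly in $\theta$ and
$|p|\leq r$, and jointly holomorphic in small $(p,u')$. Radon's inversion
formula gives, for $|u|<r$,
\begin{equation}
q(u,u')=-\frac{1}{4\pi^{2}}\int_{0}^{2\pi}\mathrm{f.p.}\!\int_{-r}^{r}
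\frac{R(\theta,p,u')}{(p-u\cdot n_{\theta})^{2}}\,dp\,d\theta.
\end{equation}
For small $u$ the finite part is the mean of the integrals along two fixed
contours passing above and below $p=0$. Both are holomorphic in small
$(u,u')$. Hence $q$ is analytic everywhere, and so is $b$ by (iii).

\emph{We next show that $B$, and hence $V$ by (\ref{top}), is meromorphic on
$\mathbb{C}^{d}$.} The idea is that $B$ is determined by solutions of $Bf=0$,
and these also solve $Kf=0$, whose coefficients have no singularities. This
lets us use the method of Zerner and of Bony and Schapira for linear
equations \cite{Zerner}. Suppose that $B$ is meromorphic in a convex domain
$G\subset\mathbb{C}^{d}$. Near a boundary point $t_{0}$ let $G$ be given by
$\varphi<\varphi(t_{0})$, with $\varphi$ smooth, and put
$\eta=\partial\varphi/\partial t\,(t_{0})$. We claim that
\begin{equation}
\eta\cdot\eta\neq0\quad\Longrightarrow\quad
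B\ \text{extends meromorphically to a ball about}\ t_{0}.\label{ext}
\end{equation}

Assume first that $t_{0}\notin Z$. Add a variable $\tau$, with dual variable
$\xi_{0}$, and put $\mathcal{H}_{\pm}=H_{\pm}-\partial_{\tau}^{2}$ and
$Q=\xi_{0}^{2}+\xi\cdot\xi$. Then $\mathcal{H}_{+}B=B\mathcal{H}_{-}$. Since
$\sigma$ does not contain $\xi_{0}$, the common zeros of $Q$ and
$\sigma(t_{0},\cdot)$ have codimension two in projective space. They do not
include $(0,\eta)$, so a generic line through this point misses them. Hence
there are linear coordinates $(z_{1},z_{2},w)$ on $\mathbb{C}^{d+1}$,
centred at $(0,t_{0})$ and with $z_{1}=\eta\cdot(t-t_{0})$, having the
following property. In the dual variables $(\zeta_{1},\zeta_{2},\omega)$,
the restrictions of $\sigma$ and $Q$ to $\omega=0$ are coprime binary forms
near the origin. Choose monomials $\zeta^{\gamma}$, $\gamma\in\Gamma$, that
form a basis modulo these two forms. As $\sigma,Q,\omega$ is a homogeneous
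system of parameters, the $\zeta^{\gamma}$ are a free basis of the
polynomial ring over $\mathbb{C}[\sigma,Q,\omega]$. The monomials
$\omega^{\kappa}\zeta^{\gamma}$ are therefore a basis modulo $(\sigma,Q)$.

For small $r$ choose a point $x^{0}=(z^{0},w^{0})$, at distance $O(r^{2})$
from the origin, such that $B$ and $V$ are holomorphic at $x^{0}$ and the
closed polydisc $Y=\{z=z^{0},\ |w-w^{0}|\leq r\}$ lies in
$\mathbb{C}\times G$. Let $\mathcal{I}$ be the left ideal generated by $B$
and $\mathcal{H}_{-}$ in the differential operators holomorphic at $x^{0}$.
By induction on the order, every operator is congruent modulo $\mathcal{I}$
to a finite sum
\begin{equation}
\sum_{\kappa}\sum_{\gamma\in\Gamma}c_{\kappa\gamma}\,\partial_{w}^{\kappa}\partial_{z}^{\gamma}.\label{nf}
\end{equation}
This sum is unique. To see it, take an element $AB+C\mathcal{H}_{-}$ of
$\mathcal{I}$. Dividing $A$ by $\mathcal{H}_{+}$ and using
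$\mathcal{H}_{+}B=B\mathcal{H}_{-}$, we may suppose that $A$ has degree at
most one in $\partial_{\tau}$. The principal symbols of the two terms then
cannot cancel. So every element of $\mathcal{I}$ has its principal symbol in
$(\sigma,Q)$, and no non-zero sum (\ref{nf}) belongs to $\mathcal{I}$.

It follows that
\begin{equation}
Bf=0,\qquad\mathcal{H}_{-}f=0,\qquad
\partial_{z}^{\gamma}f|_{Y}=g_{\gamma}\quad(\gamma\in\Gamma)\label{cauchy}
\end{equation}
has a unique formal solution at $x^{0}$ for arbitrary data $g_{\gamma}(w)$;
its Taylor coefficients are read off from (\ref{nf}). Let $F$ be the vector
of all derivatives of $f$ of order at most $2m$. Then $F|_{Y}$ is obtained
from the data by differential operators in $w$ whose coefficients are
meromorphic on $Y$ and holomorphic at $w^{0}$. These coefficients have a
common denominator that does not vanish at $w^{0}$. We take as data
arbitrary polynomials multiplied by a fixed high power of this denominator.
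Then $F|_{Y}$ is holomorphic on all of $Y$.

The coprime binary forms $\sigma^{2}$ and $Q$ generate all binary forms of
degree $2m+1$. The equations $Kf=\mathcal{H}_{-}f=0$ therefore give
\begin{equation}
\partial_{z_{i}}F=A_{i}(z,w,\partial_{w})F,\qquad i=1,2,
\end{equation}
where the $A_{i}$ have order one. Their coefficients are holomorphic in a
neighbourhood of the origin \emph{independent of $r$}, because $K$ has
polynomial coefficients. For such a system the linear Cauchy--Kovalevskaya
theorem turns data holomorphic on a polydisc of small radius $r$ into a
solution holomorphic on a polydisc of radius $cr$, with $c>0$ independent of
$r$ and of the data \cite{Treves}. Apply it in $z_{1}$ and then in $z_{2}$.
All our $f$ are then holomorphic on one polydisc about $x^{0}$ of radius
proportional to $r$. For small $r$ it contains the origin.

The jets $(\partial_{t}^{\beta}f(x^{0}))_{|\beta|\leq m}$ of these solutions
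fill the hyperplane $Bf(x^{0})=0$. Indeed, by the same theorem, any jet in
this hyperplane belongs to a solution of $Bf=0$ at fixed $\tau$. Continue it
in $\tau$ by $\mathcal{H}_{-}f=0$ with zero initial $\tau$-derivative. Then
$Bf$ solves $\mathcal{H}_{+}(Bf)=0$ with zero Cauchy data, and so vanishes.
Our data can match the data of this solution to any finite order. By
Cramer's rule, the ratios of the $a_{\beta}$ are consequently ratios of
determinants holomorphic on the polydisc. One leading coefficient is a
non-zero polynomial, so (\ref{ext}) holds for $t_{0}\notin Z$.

We shall use (\ref{ext}) by sweeping. Let $\{\varphi<\ell\}$ be a
continuously increasing family of bounded convex domains, and suppose that
$B$ extends across every boundary point of each member on which it is
meromorphic. Then $B$ extends from the first member to the last. This
follows by compactness, convexity making the local extensions agree.

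Now let $t_{0}\in Z$. The tangent cone of $Z$ at $t_{0}$ has dimension at
most $d-2$, so it omits a unit vector $v$ with $\eta\cdot v=0$. There is
$c\in(0,1)$ such that, for small $\rho$, the closed balls of radius $c\rho$
about the points $p=t_{0}+\lambda v$, $|\lambda|=\rho$, miss $Z$. For a fixed
$C$, the domain $G$ contains all points with $|t-t_{0}|<3\rho$ and
$\mathrm{Re}\,z_{1}<-C\rho^{2}$. Inside each ball we sweep with the domains
\begin{equation}
\mathrm{Re}\,z_{1}+\varepsilon|t-p|^{2}/\rho<\ell,\qquad
-C\rho^{2}\leq\ell\leq\tfrac{1}{2}\varepsilon c^{2}\rho.
\end{equation}
For a small fixed $\varepsilon$ their normals satisfy the hypothesis of
(\ref{ext}). For small $\rho$ the first domain lies in $G$, and so do all
boundary points on the sphere $|t-p|=c\rho$. Thus $B$ extends to a
neighbourhood of the circle $|\lambda|=\rho$ of width proportional to
$\rho$. The pieces agree, since each agrees with $B$ where
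$\mathrm{Re}\,z_{1}<-C\rho^{2}$. Taking $\lambda$ as the last linear
coordinate, we have $B$ meromorphic on
$(\mathcal{N}\times\text{annulus})\cup(\mathcal{N}'\times\text{disc})$. Here
$\mathcal{N}$ is a polydisc of radius $c'\rho$, and
$\mathcal{N}'=\mathcal{N}\cap\{\mathrm{Re}\,z_{1}<-C\rho^{2}\}$ is not empty.
By Levi's theorem \cite{Siu}, a function meromorphic on such a set extends
meromorphically to $\mathcal{N}\times\text{disc}$. This completes the proof
of (\ref{ext}).

Finally we sweep with
\begin{equation}
|\mathrm{Im}\,t|+\frac{|\mathrm{Re}\,t|^{2}}{4R}<\ell,\qquad0<\ell<R.
\end{equation}
At real boundary points, and on the whole domain for small $\ell$, $B$ is
holomorphic by analyticity. At the other boundary points
$4\,\mathrm{Re}(\eta\cdot\eta)=|\mathrm{Re}\,t|^{2}/4R^{2}-1<0$, so
(\ref{ext}) applies. These domains exhaust $\mathbb{C}^{d}$ as
$R\rightarrow\infty$, which proves the meromorphy.

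\emph{We now show that every irreducible component $\Sigma$ of the polar set
of $V$ is a hyperplane $s\equiv\alpha\cdot t-z=0$, with $\alpha$ a real unit
vector and $z\notin\mathbb{R}$, and that at its generic points}
\begin{equation}
V=\frac{\nu(\nu+1)}{s^{2}}+c_{0}+O(s^{2}),\qquad\nu\in\{1,2,\ldots\},\label{pole}
\end{equation}
\emph{where $c_{0}$ is a function on $\Sigma$.} This step adapts the
Frobenius analysis of \cite{DG,BV,CFV}. Work near a generic point of
$\Sigma$, with local equation $s=0$. Let $\nu$ be the least integer for which
$s^{\nu}B$ is holomorphic; $\nu\geq0$ since $\Sigma\not\subset Z$. For
holomorphic $f$, both $\psi=Bf$ and $H_{+}\psi=BH_{-}f$ have poles of order
at most $\nu$. Moreover
\begin{equation}
\psi_{0}\equiv(s^{\nu}\psi)|_{\Sigma}=\sum_{i}M_{i}\big(\partial_{s}^{i}f|_{\Sigma}\big),\label{lead}
\end{equation}
with differential operators $M_{i}$ on $\Sigma$ that are not all zero. If
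$\nu=0$, then $V$ would have no pole, so $\nu\geq1$. Suppose that
$\nabla s\cdot\nabla s=0$ on $\Sigma$. Then $V$ has a simple pole, and the
coefficient of $s^{-\nu-1}$ in $H_{+}\psi$ shows that every $\psi_{0}$ is
annihilated by one tangential operator $2\nu\nabla s\cdot\nabla+\text{function}$.
This is impossible, as a product of non-zero holomorphic differential
operators is non-zero.

We may therefore use normal coordinates $t=y+s\,n(y)$, with $y\in\Sigma$ and
$n\cdot n=1$, in which the metric is $ds^{2}+g_{s}$. The most singular terms
of $H_{+}\psi$ give $V=\sum_{i\geq-2}c_{i}(y)s^{i}$ with
$c_{-2}=\nu(\nu+1)$. Let $\chi=s^{-\nu}\sum\chi_{k}s^{k}$ be $\psi$
multiplied by $(\det g_{s}/\det g_{0})^{1/4}$. The equation $H_{+}\psi=E\psi$
becomes $-\chi_{ss}+V\chi=(E+\sum s^{i}L_{i})\chi$, where $\sum s^{i}L_{i}$
is tangential, of second order, with principal symbol $g_{s}^{-1}$. Hence
\begin{equation}
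k(2\nu+1-k)\chi_{k}=\sum_{i=1}^{k}R_{i}\chi_{k-i},
\end{equation}
where $R_{1}=-c_{-1}$, $R_{2}=E+L_{0}-c_{0}$ and $R_{i}=L_{i-2}-c_{i-2}$ for
$i\geq3$. At $k=2\nu+1$ this gives $\mathcal{A}(E)\psi_{0}=0$. Here
$\mathcal{A}(E)$ is a combination, with positive coefficients, of all
products $R_{i_{1}}\cdots R_{i_{l}}$ with $i_{1}+\cdots+i_{l}=2\nu+1$.

Take for $f$ the solution of $H_{-}f=Ef$ with arbitrary Cauchy data on
$\Sigma$. The operator taking these data to $\psi_{0}$ is polynomial in $E$.
It is not zero, because the last non-zero $M_{i}$ in (\ref{lead}) appears in
it multiplied by $(-E)^{[i/2]}$ and cannot cancel. Hence
$\mathcal{A}(E)=0$. Give $E$ weight two and tangential derivatives weight
one. The part of weight $2\nu$ in the symbol of $\mathcal{A}(E)$ is
\begin{equation}
-\kappa_{1}c_{-1}(E+g_{0}^{-1})^{\nu}
+\kappa_{2}\,\partial_{s}g_{s}^{-1}|_{s=0}\,(E+g_{0}^{-1})^{\nu-1},\qquad\kappa_{1},\kappa_{2}>0.
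\end{equation}
So $c_{-1}=0$ and $\partial_{s}g_{s}|_{s=0}=2\,dy\cdot dn=0$. Thus $n$ is a
constant vector $\alpha$, and $\Sigma$ is a hyperplane. Now $L_{i}=0$ for
$i\geq1$, and the coefficient of $E^{\nu-1}$ in $\mathcal{A}(E)$ is
$-\kappa_{2}c_{1}$. This proves (\ref{pole}). Since $\Sigma$ has no real
point, $\mathrm{Re}\,\alpha$ and $\mathrm{Im}\,\alpha$ are linearly
dependent. Together with $\alpha\cdot\alpha=1$, this makes $\alpha$ real, and
then $z$ is not real.

The operator $D$ raises the order of a pole by exactly one. Therefore
(\ref{rec}) and (\ref{pole}) show that $b_{j}$ has poles only on these
hyperplanes, of order at most $m-j$.

\emph{Any two polar hyperplanes are parallel or orthogonal.} Call a pair
\emph{oblique} if it is neither. Let $\Sigma$ and $\Sigma'$ be oblique.
Measure the normals of the polar hyperplanes other than $\Sigma$ that
contain $\Sigma\cap\Sigma'$ by their angles $\theta_{k}\in(0,\pi)$ from the
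normal of $\Sigma$. Near a generic point of the intersection, $V$ is the sum
of the polar terms (\ref{pole}) and a holomorphic function. Since
(\ref{pole}) has no term linear in $s$, the third-order pole along
$\Sigma\cap\Sigma'$ in the coefficient of $s$ must vanish. This is the first
locus equation of \cite{CFV},
\begin{equation}
\sum_{k}\nu_{k}(\nu_{k}+1)\frac{\cos\theta_{k}}{\sin^{3}\theta_{k}}=0.\label{locus}
\end{equation}
One cosine is non-zero, so both signs occur.

Let $\Pi$ be the real plane spanned by the two normals, and let $x$ be the
real part of a point of $\Sigma\cap\Sigma'$. The polar hyperplanes with
normals in $\Pi$ cut out a locally finite family of lines in the slice
$\{x+iy:y\in\Pi\}$. No line passes through $y=0$, because $V$ is regular at
real points. The family is symmetric under $y\mapsto-y$, because $V$ is real.
By (\ref{locus}), wherever a line is met obliquely, it is met by lines
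slanting both ways.

Among the lines that belong to an oblique pair, take one nearest to the
origin, and write it as $y_{2}=\delta>0$. The line $y_{2}=-\delta$ is also in
the family. Among the points where these two lines are met obliquely, take
one with least $|y_{1}|$; by symmetry its abscissa is $p\geq0$. One of the
oblique lines through it reaches the other horizontal line at an abscissa
$p'<p$. Minimality gives $p'\leq-p$. This oblique line therefore crosses the
segment $y_{1}=0$, $|y_{2}|\leq\delta$, so its distance from the origin is
less than $\delta$. This is a contradiction. After a rotation, every polar
hyperplane thus has the form $t_{j}=z$.

\emph{We now show that one variable separates.} We use Nevanlinna theory on
$\mathbb{C}^{d}$ in the manner of Clunie's lemma \cite{Clunie}. Let
$\mu(r,f)$ be the mean of $\log^{+}|f|$ over $|t|=r$, let $N(r,f)$ be the
counting function of the poles, and let $T=\mu+N$. We need two classical
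facts: $T(r,1/f)=T(r,f)+O(1)$, and $f$ is rational exactly when
$T(r,f)=O(\log r)$. We also need the lemma on the logarithmic derivative
\cite{Vitter}: outside a set of $r$ of finite measure,
$\mu(r,\partial^{\gamma}f/f)=O(\log r+\log^{+}T(r,f))$. Put
$T(r)=\sum_{\beta}T(r,a_{\beta})$, and write $S(r)$ for any quantity that is
$O(\log r+\log^{+}T(r))$ outside such a set.

Choose finitely many vectors $e$, each with $\sigma(\cdot,e)\not\equiv0$,
such that a polynomial of degree at most $m$ is determined by its values at
them. Let $M(t)$ be the maximum of $1$ and the moduli of the roots $\lambda$
of the polynomials $b(t,\lambda e)$. Put
\begin{equation}
\Lambda=2+|t|+\sum_{a_{\beta}\not\equiv0}\ \sum_{|\gamma|\leq m}
\left|\partial^{\gamma}a_{\beta}/a_{\beta}\right|,
\end{equation}
and let $C$ denote various constants. Expressing the coefficients of these
polynomials through their roots gives
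$|a_{\beta}|\leq\Lambda^{C}M^{m-|\beta|}$. The symbol of (\ref{K}) is
\begin{equation}
k(t,\xi)=b(t,-\xi)\,b(t,\xi)+\sum_{\beta,\beta'}\ \sum_{0\neq\gamma\leq\beta}
(-1)^{|\beta|}\binom{\beta}{\gamma}\partial^{\gamma}(a_{\beta}a_{\beta'})\,\xi^{\beta+\beta'-\gamma}.
\end{equation}
If $M>1$, put $\xi=\lambda e$ with $\lambda$ a root of modulus $M$. The first
term vanishes, so $|k|\leq\Lambda^{C}M^{2m-1}$. On the other hand $k$ is a
polynomial in $(t,\xi)$, so
$|k|\geq|\sigma(t,e)|^{2}M^{2m}-\Lambda^{C}M^{2m-1}$. Hence
$M\leq\Lambda^{C}|\sigma(t,e)|^{-2}$. Taking logarithms and averaging gives
$\mu(r,a_{\beta})=S(r)$. By (\ref{top}), also
$\mu(r,\partial^{\gamma}V)=S(r)$ for every $\gamma$. Let $N_{j}(r)$ count the
polar hyperplanes $t_{j}=z$, each once. The poles of the $a_{\beta}$ have
order at most $m$, so
\begin{equation}
T(r)\leq C\sum_{j}N_{j}(r)+S(r).\label{T}
\end{equation}

Suppose that for every $j$ there is $l\neq j$ such that
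$g=\partial_{j}\partial_{l}V$ is not identically zero. By (\ref{pole}), $g$
is entire and vanishes on every polar hyperplane $t_{j}=z$. Therefore
\begin{equation}
N_{j}(r)\leq N(r,1/g)\leq\mu(r,g)+O(1)=S(r).
\end{equation}
Now (\ref{T}) gives $T(r)=S(r)$, whence $T(r)=O(\log r)$ and $b$ is rational.
The operator on the left of (\ref{sym}) does not raise the total degree of a
rational function of $(t,\xi)$, so $\deg q\leq0$. Then
$g=\partial_{j}\partial_{l}q$ is an entire rational function of negative
degree, and so is zero. This contradiction shows that, after renumbering,
\begin{equation}
V(t)=v(t_{1})+V'(t'),\qquad t'=(t_{2},\ldots,t_{d}).
\end{equation}

\emph{Both summands are again partners, after a constant is moved from one to
the other.} Write $H_{\pm}=h_{\pm}+H_{\pm}'$ accordingly, and define the
commuting maps
\begin{equation}
\delta_{1}X=h_{+}X-Xh_{-},\qquad\delta_{2}X=H_{+}'X-XH_{-}'.
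\end{equation}
The first does not raise the order in $\partial_{t'}$, and the second does
not raise the order in $\partial_{1}$. Hence all the operators
$\delta_{1}^{n}B=(-\delta_{2})^{n}B$ have order at most $2m$. They satisfy
the intertwining relation, so by (i) their span is finite-dimensional. It
contains $X\neq0$ with $\delta_{1}X=cX$ and $\delta_{2}X=-cX$. Take the
coefficient in $X$ of a suitable monomial in $\partial_{t'}$, at a suitable
fixed $t'$. This is an ordinary differential operator $X_{1}\neq0$ with
$(h_{+}-c)X_{1}=X_{1}h_{-}$. In the same way $(H_{+}'+c)X_{2}=X_{2}H_{-}'$
with $X_{2}\neq0$. Moreover
\begin{equation}
[h_{-},X_{1}^{+}X_{1}]=(c-\bar{c})X_{1}^{+}X_{1}.
\end{equation}
By (ii), $X_{1}^{+}X_{1}$ has polynomial coefficients. On such operators
$[h_{-},\cdot\,]$ has only the eigenvalues $2\Omega n$, $n\in\mathbb{Z}$, so
$c$ is real. Induction on $d$ completes the proof of (A).

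Let us turn to (B) and to the SUT, scaling $\Omega$ to $1$. For
$f\in C_{0}^{\infty}$ we have $\|Bf\|^{2}=\langle f,B^{+}Bf\rangle$. Since
$B^{+}B$ has polynomial coefficients, $B$ maps the Schwartz space
continuously into $L^{2}$. By (\ref{int}) it takes each eigenfunction of
$H_{-}$ to zero or to an eigenfunction of the closure of $H_{+}$.

For $d=1$, a vector orthogonal to all these images solves $B^{+}\psi=0$, so
such vectors form a finite-dimensional space. This space contains the
deficiency spaces for all non-real energies, which must therefore vanish.
Thus $h_{+}$ is essentially self-adjoint and has a complete set of
eigenfunctions, with simple eigenvalues. As $\ker B$ is also
finite-dimensional, its spectrum differs from that of $h_{-}$ by a finite
set. For general $d$, (A) now gives essential self-adjointness and a complete
orthonormal set of product eigenfunctions.

Write the levels of the $j$-th summand as $2e+1$, and put
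$\Theta_{j}(x)=\sum x^{e}$, $0<x<1$. Then $\Theta_{j}=(1-x)^{-1}+g_{j}$,
where $g_{j}$ lies in the ring $\mathcal{R}$ of finite integer combinations
of real powers of $x$. The hypothesis of (B) is that
\begin{equation}
\Phi=\prod_{j}\Theta_{j}-(1-x)^{-d}
\end{equation}
belongs to $\mathcal{R}$. The number of states added minus the number removed
is then $\Phi(1)$. For $d\geq2$, multiplication by $(1-x)^{d-1}$ shows that
$\sum g_{j}\in(1-x)\mathcal{R}$. So the coefficients of $\sum g_{j}$ add up
to zero over each class of exponents modulo $1$. Non-integer exponents can
only have positive coefficients, and hence do not occur. The integers
$k_{j}=g_{j}(1)$ have sum zero.

If $e_{0}<e_{1}<\cdots$ are the exponents in $\Theta_{j}$, the integers
$\lambda_{n}=n-k_{j}-e_{n}$ are non-increasing and vanish for large $n$. They
are therefore non-negative, and
\begin{equation}
x^{k_{j}}\Theta_{j}=\frac{1}{1-x}+(1-x)C_{j},\qquad
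C_{j}=\sum_{n\geq0}\sum_{i=1}^{\lambda_{n}}x^{n-i}.
\end{equation}
Multiplying these identities, we find
\begin{equation}
\lim_{x\rightarrow1}(1-x)^{d-2}\,\Phi(x)=\sum_{j}C_{j}(1).
\end{equation}
The right side is positive unless every $C_{j}$ is zero, and in that case
$\Phi=0$. The left side is zero for $d\geq3$ and equals $\Phi(1)$ for $d=2$.
This proves (B).

The second alternative for $d=2$ does occur. The functions $e^{-s^{2}/2}$ and
$se^{s^{2}/2}$ have Wronskian $1+2s^{2}$ and give a partner with levels
$-3,3,5,7,\ldots$. Hence
\begin{equation}
V=t_{1}^{2}+t_{2}^{2}-2\,\partial_{1}^{2}\log(1+2t_{1}^{2})
\end{equation}
has the full spectrum of the two-dimensional oscillator together with the two
simple levels $-2$ and $0$.

For any supercharge, $B^{+}B$ preserves each eigenspace of $H_{-}$. Define
$U$ to be zero on the kernel of $B$ and $B(B^{+}B)^{-1/2}$ on its orthogonal
complement. Then
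\begin{equation}
H_{+}U=UH_{-},\qquad U^{+}U=P,
\end{equation}
where $P$ is a projection commuting with $H_{-}$. The operator $U$ is an SUT
in the sense of \cite{BN} when $UU^{+}=I$ and $P\neq I$. In that case $H_{+}$
is unitarily equivalent to $H_{-}$ with the range of $I-P$ removed. By (B),
\emph{for $d\geq2$ the projection $I-P$ has infinite rank.} The relation
$P=I-|0\rangle\langle0|$ of \cite{BN} is thus possible only for $d=1$,
whatever the order of the supercharge.

To summarize, formula (\ref{main}) lists all smooth real scalar partners of
the isotropic oscillator and, for $\Omega=0$, of the free particle. Every
solvable potential that an SUT produces from the oscillator in $T^{4}$-space
is assembled from one-dimensional ones along three orthogonal time axes. The
spectrum of a partner there either equals that of the oscillator or differs
from it in infinitely many states. Smoothness cannot be dropped from (A),
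since the Calogero--Moser potentials with integer couplings are singular
non-separable partners \cite{CO,BC}. Reality cannot be dropped either, since
for $\Omega=0$ a generic imaginary translation makes these potentials smooth.

\end{document}
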